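\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{Nm}_{F/\Q}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Bf}{B_{\mathbf{f}}}

\begin{document}

\title[Hilbert modular forms near a supersingular point]{Galois representations from mod $p$ Hilbert modular forms near a supersingular point}
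\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p$ a prime not dividing its discriminant.
Diamond and Sasaki attached a two-dimensional Galois representation to every
geometric mod $p$ Hilbert modular eigenform for $F$, with no condition on the
weight. We give a short proof of their theorem which treats all weights, and all
such $p$, in the same way. Evaluating the translates of a form on an infinitesimal
neighbourhood of one supersingular point produces a function on a finite
quaternionic double coset space. This function has the same Hecke eigenvalues as
the form, and there is no obstruction to lifting it to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenforms in characteristic $p$}
Let $p$ be a prime, and let $F\neq\Q$ be a totally real field unramified at $p$,
with absolute Galois group $G_F$. A mod $p$ Hilbert modular form is a section of an
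automorphic line bundle on the special fibre of a Hilbert modular variety of level
prime to $p$. Its weight is a pair $(k,l)$ of tuples of integers indexed by the
embeddings $\tau$ of $F$. In characteristic zero the units of $F$ force
$k_\tau+2l_\tau$ to be independent of $\tau$, but in characteristic $p$ every pair
is allowed. The geometric Serre weight conjecture of Diamond and
Sasaki~\cite{DS1} concerns all these weights, and it rests on the following result,
which is Theorem~6.1.1 of their paper (see Theorem~\ref{thm:galois} for the full
statement).

\begin{ithm}[Diamond--Sasaki]\label{ithm:galois}
Let $f$ be a non-zero Hilbert modular form of any weight $(k,l)$ over a finite
field $E$ of characteristic $p$. Let $Q$ be a finite set of primes including those
dividing $p$ or the level, and assume that $T_vf=a_vf$ and $S_vf=d_vf$ for
$v\notin Q$. Then some continuous $\rho_f:G_F\to\GL_2(E)$ is unramified outside $Q$
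and satisfies
$$\det(X-\rho_f(\Frob_v))=X^2-a_vX+d_v\Nm(v)\qquad(v\notin Q).$$
\end{ithm}

Our purpose is to give a simpler proof of this theorem. We do not discuss the
conjectures of \cite{DS1} or the evidence given there in partial weight one.

\subsection{Earlier proofs}
Under parity conditions on the weight, the theorem is due to
Emerton--Reduzzi--Xiao~\cite{ERX} and to Goldring--Koskivirta~\cite{GoK}. We know of
two proofs in general. The one in \cite{DS1} twists $f$, multiplies it by partial
Hasse invariants, and uses Grothendieck duality to pass to a form of large parallel
weight on Pappas's model of level $U_1(p)$. That form is lifted to characteristic
zero by means of a minimal compactification of the model, an analysis at its cusps,
ampleness, and a vanishing theorem of Diamond--Kassaei--Sasaki~\cite{DKS}. More
recently Diamond and Sasaki~\cite{DS2}, following remarks of Loeffler and Boxer,
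found a proof which avoids varieties with bad reduction and allows $p$ to ramify.
There a twist of $f$ is lifted to a non-algebraic eigenform in characteristic zero.
The lift is transferred to a quaternion algebra by the Jacquet--Langlands
correspondence, and a second congruence leads to a form whose Galois representation
is known.

Both proofs have to lift sections of a sheaf from the special fibre of a Hilbert
modular variety. The proof below has no such step.

\subsection{Evaluation near a supersingular point}
We pass to a quaternion algebra directly in characteristic $p$. Let $G^p$ denote
$\GL_2$ of the finite adeles of $F$ away from $p$, and $M_{k,l}(E)$ the space of
forms of weight $(k,l)$ and all levels prime to $p$. We prove the following
(Theorem~\ref{thm:transfer}).

\begin{ithm}\label{ithm:transfer}
Every non-zero $f\in M_{k,l}(E)$ has non-zero image under a $G^p$-equivariant linear
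map
$$M_{k,l}(E)\longrightarrow\{\,\text{functions }B^\times\backslash\Bf^\times/K\to E\,\},$$
for some totally definite quaternion algebra $B$ over $F$, split at the primes not
dividing $p$, and some open compact subgroup $K$ of $(B\otimes\Q_p)^\times$.
\end{ithm}

The idea is as follows. Take a supersingular point $x$ on a component where
$f\ne0$, and a power $q$ of $p$ such that $f$ is non-zero modulo $\gm_x^q$. If $b$
is an endomorphism of the abelian variety at $x$, then Frobenius and Verschiebung
extend $qb$ over this infinitesimal neighbourhood. Hence $1+pqb$ extends too, and it
acts trivially on every automorphic line bundle because $p=0$. Evaluation on the
neighbourhood is therefore invariant under a congruence subgroup of $B^\times$,
whatever the weight. Theorem~\ref{ithm:galois} follows from
Theorem~\ref{ithm:transfer} by the Deligne--Serre lemma and the theory in
characteristic zero and parallel weight two.

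The relation between mod $p$ modular forms and definite quaternion algebras goes
back to Serre's letter to Tate~\cite{Se}. It was extended by Ghitza~\cite{Gh} to
Siegel modular forms, by Reduzzi~\cite{Re} to certain Shimura varieties of PEL type,
and by Terakado--Yu~\cite{TY} to those of Hodge type, a class which does not contain
the varieties considered here. These authors compare Hecke eigenvalues in both
directions, and \cite{TY} relies for this on the results of \cite{GoK} and on
Rapoport--Zink uniformisation. Thickenings of the zero-dimensional stratum appear
in \cite{ERX}. The closest precedent we know for our map is that of Howe~\cite{Ho},
who for $F=\Q$ evaluates modular forms on the supersingular Igusa variety to obtain
$p$-adic quaternionic forms. Letting the quasi-isogenies of a point act on its formal
neighbourhood is familiar from Chai's work on Hecke orbits~\cite{Ch}, and the
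extension of $qb$ is a case of Drinfeld's rigidity lemma (\cite{Dr},
\cite[\S1.1]{Ka}). What we add is the observation that rigidity alone gives the
direction needed for Theorem~\ref{ithm:galois}, in every weight.

In \S\ref{sec:HMV} and \S\ref{sec:HMF} we set out the definitions needed to state
the theorem. We prove Theorem~\ref{ithm:transfer} in \S\ref{sec:ss} and deduce
Theorem~\ref{ithm:galois} in \S\ref{sec:galois}. Two substantial classical results
are quoted. The first (Theorem~\ref{thm:components}) is the smoothness of Hilbert
modular varieties together with the description of their components;
compactifications enter only through its proof. The second
(Theorem~\ref{thm:char0}) is the theorem of Carayol and Taylor in weight two,
combined with the Jacquet--Langlands correspondence, on which their constructions
already depend. We make no use of Hasse invariants, the Kodaira--Spencer isomorphism,
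$q$-expansions, ampleness or vanishing theorems.

\section{Hilbert modular varieties}\label{sec:HMV}

This section fixes notation and records the one geometric theorem that we quote.

\subsection{Notation}
Let $O_F$ be the ring of integers of $F$ and $\gd$ its different. A subscript $+$
indicates totally positive elements. Put $\F=\overline{\F}_p$, and let $\Sigma$ be
the set of ring homomorphisms $O_F\to\F$; as $p$ is unramified, these correspond to
the embeddings $F\to\overline{\Q}_p$. Let $E\subset\F$ be a finite field containing
their images. We write $\Frob_v$ for a geometric Frobenius element at $v$. (For the
other convention, replace each Galois representation by its dual.)

Put
$$\widehat{O}^p=\prod_{v\nmid p}O_{F,v},\qquad \A^p=\widehat{O}^p\otimes\Q,\qquad
G^p=\GL_2(\A^p),\qquad \Lambda=(\widehat{O}^p)^2.$$
Elements of $\Lambda\otimes\Q$ are row vectors, and $r_g$ is right multiplication by
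a matrix $g$. An element $a\in(\A^p)^\times$ defines a fractional ideal $(a)$ prime
to $p$, and we set $\|a\|=\Nm((a))^{-1}\in\Z_{(p)}^\times$.

An {\em $O_F$-abelian scheme} is an abelian scheme of relative dimension $[F:\Q]$
with an action of $O_F$. Morphisms between them are understood to be $O_F$-linear.
A {\em prime-to-$p$ quasi-isogeny} $A\to A'$ is an element of
$\Hom_{O_F}(A,A')\otimes\Z_{(p)}$ with an inverse in
$\Hom_{O_F}(A',A)\otimes\Z_{(p)}$.

\subsection{Moduli spaces and their components}
Let $\Sym(A)$ be the \'etale sheaf of symmetric morphisms $A\to A^\vee$. For a
fractional ideal $J$, a {\em $J$-polarisation} of $A$ is an $O_F$-linear isomorphism
$\lambda:J\simeq\Sym(A)$ which matches $J_+$ with the polarisations and induces an
isomorphism $A\otimes_{O_F}J\simeq A^\vee$. Whether one exists depends only on the
strict ideal class of $J$. We fix a set $\mathcal{J}$ of representatives, prime to
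$p$, for these classes.

For $N\ge3$ prime to $p$, let $Y_{J,N}$ be the moduli space over $E$ of
$J$-polarised $O_F$-abelian schemes $A$ with an $O_F$-linear isomorphism
$\eta_N:(O_F/N)^2\simeq A[N]$. An element $u\in\GL_2(O_F/N)$ acts by replacing
$\eta_N$ with $\eta_N\circ r_{u^{-1}}$.

\begin{theorem}[Rapoport \cite{R}, Deligne--Pappas {\cite[\S2]{DP}}]\label{thm:components}
The space $Y_{J,N}$ is a smooth scheme of finite type over $E$, and $\GL_2(O_F/N)$
acts transitively on the connected components of $Y_{J,N}\times_E\F$.
\end{theorem}

The second assertion is usually expressed by saying that the Weil pairing defines
a morphism from $Y_{J,N}$ to
$\mathrm{Isom}_{O_F}(J/NJ,\gd^{-1}\otimes\mu_N)$ with geometrically connected fibres.
Transitivity follows, since the target is an $(O_F/N)^\times$-torsor on which $u$
acts through $\det(u)^{-1}$.

\section{Hilbert modular forms and Hecke operators}\label{sec:HMF}

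The definitions in this section are those of \cite[\S\S3.1--3.2, 4.1--4.3]{DS1},
with the same normalisations. We express them in terms of the values of a form.

\subsection{Spaces of forms}
Fix $k,l\in\Z^\Sigma$. Let $A$ be a $J$-polarised $O_F$-abelian scheme over an
$E$-scheme $S$. The sheaf $\mathcal{H}^1_{\mathrm{DR}}(A/S)$ is locally free of rank
two over $O_F\otimes\CO_S=\prod_{\tau\in\Sigma}\CO_S$, and its subsheaf $\omega$ of
invariant differentials is locally free of rank one. Put
$\delta=\wedge^2_{O_F\otimes\CO_S}\mathcal{H}^1_{\mathrm{DR}}(A/S)$ and
$$\CL_A=\bigotimes_{\tau\in\Sigma}
\left(\omega_\tau^{\otimes k_\tau}\otimes\delta_\tau^{\otimes l_\tau}\right).$$
The functor $\mathcal{H}^1_{\mathrm{DR}}$ is additive. A prime-to-$p$ quasi-isogeny
$\phi:A\to A'$ therefore induces an isomorphism on $\mathcal{H}^1_{\mathrm{DR}}$
respecting $\omega$, and hence an isomorphism $\phi^*:\CL_{A'}\simeq\CL_A$.

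Let $\CL$ be the line bundle on $Y_{J,N}$ given by the universal object. The group
$O_{F,+}^\times$ acts on $Y_{J,N}$ by scaling $\lambda$, and it acts compatibly on
$\CL$ because $\CL_A$ does not involve $\lambda$. We set
$$M_{k,l}(E)=\varinjlim_N\ \bigoplus_{J\in\mathcal{J}}H^0(Y_{J,N},\CL)^{O_{F,+}^\times},$$
with $N$ prime to $p$. For sufficiently divisible $N$, \'etale descent identifies
the term indexed by $N$ with the space $M_{k,l}(U(N);E)$ of \cite{DS1}.

\subsection{Values on test objects}
\begin{definition}
Let $R$ be an Artinian local $\F$-algebra with residue field $\F$. A {\em test
object} over $R$ is a pair $(A,\eta)$, where
\begin{itemize}
\item $A$ is an $O_F$-abelian scheme over $R$ which admits a $J$-polarisation for
some $J\in\mathcal{J}$;
\item $\eta$ is an $\widehat{O}^p$-linear isomorphism from $\Lambda$ to the
prime-to-$p$ Tate module of the special fibre $A_0$ of $A$.
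\end{itemize}
\end{definition}

Since $A[N]$ is constant over $R$, the map $\eta$ gives a level structure $\eta_N$
for every $N$ prime to $p$. Conversely any given $\eta_N$ comes from some $\eta$,
because the Tate module is free of rank two over $\widehat{O}^p$ and
$\GL_2(\widehat{O}^p)\to\GL_2(O_F/N)$ is surjective.

A test object and a choice of $\lambda$ thus give compatible $R$-points of the
$Y_{J,N}$. Pulling back $f\in M_{k,l}(E)$ defines its {\em value}
$$f(A,\eta)\in\CL_A,$$
where we regard $\CL_A$ as an $R$-module. The value is $E$-linear in $f$. It does not
depend on $\lambda$, as any two choices differ by an element of $O_{F,+}^\times$.
By Krull's intersection theorem, a form is determined by its values.

\subsection{The adelic action}\label{subsec:action}
Let $(A,\eta)$ be a test object and $g\in G^p$. Choose an integer $\alpha$ prime to
$p$ such that $\alpha g$ has entries in $\widehat{O}^p$. Let $\pi:A\to A'$ be the
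quotient by the finite constant subgroup $\eta(\Lambda(\alpha g)^{-1})/\eta(\Lambda)$,
and put $\phi=\alpha^{-1}\pi$. Pull-back by $\phi$ identifies $\Sym(A')$ with
$(\det g)\Sym(A)$, as one sees from the Weil pairing, and a $J$-polarisation of $A$
induces a $(\det g)J$-polarisation of $A'$. We obtain a test object $(A',\eta')$
with
\begin{equation}\label{eqn:level}
\eta'=\phi\circ\eta\circ r_{g^{-1}}.
\end{equation}
The left action of $G^p$ on $M_{k,l}(E)$ is the one given on values by
\begin{equation}\label{eqn:action}
(gf)(A,\eta)=\|\det g\|\cdot\phi^*\bigl(f(A',\eta')\bigr).
\end{equation}
Formula (\ref{eqn:action}) holds for {\em any} test object $(A',\eta')$ and
prime-to-$p$ quasi-isogeny $\phi:A\to A'$ satisfying (\ref{eqn:level}). Indeed two
such choices differ by a prime-to-$p$ quasi-isogeny which is bijective on
prime-to-$p$ Tate modules, and this is an isomorphism.

\subsection{Hecke operators}
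Let $U^p$ be an open subgroup of $\GL_2(\widehat{O}^p)$, and $v\nmid p$ a prime with
$\GL_2(O_{F,v})\subset U^p$. Choose a uniformiser $\varpi_v$ of $F_v$ and write
$U^p\,\mathrm{diag}(1,\varpi_v)\,U^p=\coprod_i g_iU^p$. On the $U^p$-invariants of
any $G^p$-module we have the operators
$$T_v=\sum_i g_i,\qquad S_v=\mathrm{diag}(\varpi_v,\varpi_v).$$
They commute with one another as $v$ varies, and with all $G^p$-equivariant linear
maps. In particular they act on the space of forms of level
$U=U^p\times\GL_2(O_F\otimes\Z_p)$, which is
$$M_{k,l}(U;E)=M_{k,l}(E)^{U^p}.$$

\section{Supersingular points}\label{sec:ss}

In this section we prove Theorem~\ref{ithm:transfer}. We begin with two standard
facts about abelian varieties, and include their proofs.

\subsection{Existence on each component}
Fix a supersingular elliptic curve $C$ over $\F$. We call an $O_F$-abelian variety
$A_0$ over $\F$ {\em supersingular} if it is $O_F$-linearly isogenous to
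$C\otimes_\Z O_F$. In that case
$$\End_{O_F}(A_0)\otimes\Q\simeq\End(C)\otimes F.$$
This is a totally definite quaternion algebra over $F$, since $\End(C)\otimes\Q$ is a
definite quaternion algebra over $\Q$.

\begin{lemma}\label{lem:exist}
For $J\in\mathcal{J}$, every connected component of $Y_{J,N}\times_E\F$ contains a
supersingular point.
\end{lemma}
\begin{proof}
Changing the level structure does not change the abelian variety. So by
Theorem~\ref{thm:components} it is enough to find one supersingular $O_F$-abelian
variety with a $J$-polarisation.

Let $A=C\otimes O_F$. The principal polarisation of $C$ and the trace pairing
identify $A^\vee$ with $C\otimes\gd^{-1}$. Thus
$\Hom_{O_F}(A,A^\vee)=\End(C)\otimes\gd^{-1}$, and the symmetric elements are the
$1\otimes a$ with $a\in\gd^{-1}$. Such an element is a polarisation exactly when the
form $\mathrm{tr}_{F/\Q}(axy)$ on $O_F$ is positive definite, that is, when $a$ is
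totally positive. Hence $A$ has a $\gd^{-1}$-polarisation. Now choose any $\eta$,
and any $g\in G^p$ with $(\det g)=J\gd$. The quotient $A'$ of
\S\ref{subsec:action} is supersingular and has a $J$-polarisation.
\end{proof}

\subsection{Extending endomorphisms}
Let $(A,\eta)$ be a test object over $R$, and let $q=p^n$ be such that the maximal
ideal $\gm$ of $R$ satisfies $\gm^q=0$. Restriction to the special fibre is injective
on endomorphisms \cite[Cor.~6.2]{MFK}, so we regard $\End_{O_F}(A)$ as a subring of
$\End_{O_F}(A_0)$. Drinfeld's rigidity lemma takes the following form in
characteristic $p$.

\begin{lemma}\label{lem:rigid}
We have $q\,\End_{O_F}(A_0)\subset\End_{O_F}(A)$.
\end{lemma}
\begin{proof}
The homomorphism $r\mapsto r^q$ of $R$ kills $\gm$, so it factors through a
homomorphism $\sigma:\F\to R$. The Frobenius twist $A^{(q)}$ is therefore the base
change of $A_0$ along $\sigma$. So each $b\in\End_{O_F}(A_0)$ gives an endomorphism
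$b^\sigma$ of $A^{(q)}$, with special fibre $b^{(q)}$. Let
$\mathsf{F}:A\to A^{(q)}$ and $\mathsf{V}:A^{(q)}\to A$ be the $n$-fold relative
Frobenius and Verschiebung. Then $\mathsf{V}\circ b^\sigma\circ\mathsf{F}$ lies in
$\End_{O_F}(A)$, and its special fibre is
$\mathsf{V}\circ b^{(q)}\circ\mathsf{F}=\mathsf{V}\circ\mathsf{F}\circ b=qb$.
\end{proof}

\subsection{Invariance of values}\label{subsec:invariance}
Keep $(A,\eta)$ and $q$ as above, and assume that $A_0$ is supersingular. Let $O_B$
be the opposite ring of $\End_{O_F}(A_0)$. It is an $O_F$-order in the totally
definite quaternion algebra $B=O_B\otimes\Q$. The rule
\begin{equation}\label{eqn:j}
b\circ\eta=\eta\circ r_{j(b)}
\end{equation}
defines an $F$-algebra homomorphism $j:B\to M_2(\A^p)$. For each $v\nmid p$, the
induced map $B_v\to M_2(F_v)$ is an isomorphism, since both sides are central simple
of dimension four. It takes $O_{B,v}$ into $M_2(O_{F,v})$, and onto it for the all
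but finitely many $v$ at which $O_B$ is maximal. So $j$ induces an isomorphism
$B\otimes_F\A^p\simeq M_2(\A^p)$. Writing $\Bf=B\otimes\widehat{\Z}$ and
$B_p=B\otimes\Q_p$, we may thus identify
$$\Bf^\times=G^p\times B_p^\times.$$
Let $K$ be the open compact subgroup $1+pq\,(O_B\otimes\Z_p)$ of $B_p^\times$, and let
$\Gamma=B^\times\cap K$, the intersection being taken in $B_p^\times$.

\begin{proposition}\label{prop:invariance}
For all $\gamma\in\Gamma$ and $h\in M_{k,l}(E)$, we have
$(j(\gamma)h)(A,\eta)=h(A,\eta)$.
\end{proposition}
\begin{proof}
We have $\gamma-1\in pq\,(O_B\otimes\Z_{(p)})$, so Lemma~\ref{lem:rigid} gives
$$\gamma=1+p\beta\qquad\text{with }\beta\in\End_{O_F}(A)\otimes\Z_{(p)}.$$
The same applies to $\gamma^{-1}\in\Gamma$. Hence $\gamma$ is a prime-to-$p$
quasi-isogeny from $A$ to itself. As $p=0$ in $R$, it acts as the identity on
$\mathcal{H}^1_{\mathrm{DR}}(A/R)$, and therefore on $\CL_A$.

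By (\ref{eqn:j}) we have $\eta=\gamma\circ\eta\circ r_{j(\gamma)^{-1}}$. We may
therefore apply (\ref{eqn:action}) with $g=j(\gamma)$, $(A',\eta')=(A,\eta)$ and
$\phi=\gamma$, and we find
$$(j(\gamma)h)(A,\eta)=\|\det j(\gamma)\|\cdot h(A,\eta).$$
Finally $\det j(\gamma)$ is the reduced norm $\nu$ of $\gamma$. It is totally
positive because $B$ is totally definite, and it lies in $1+p(O_F\otimes\Z_{(p)})$.
So $\|\det j(\gamma)\|=\Nm(\nu)^{-1}\equiv1\bmod p$.
\end{proof}

\subsection{Transfer to the quaternion algebra}
Let $B$ be a totally definite quaternion algebra over $F$ with an isomorphism
$B\otimes_F\A^p\simeq M_2(\A^p)$, and let $K$ be an open compact subgroup of
$B_p^\times$. For a commutative ring $D$, we write $\mathcal{S}^B_K(D)$ for the module
of all functions $B^\times\backslash\Bf^\times/K\to D$, with $G^p$ acting by right
translation.

\begin{theorem}\label{thm:transfer}
Let $k,l\in\Z^\Sigma$, and let $f\in M_{k,l}(E)$ be non-zero. Then there exist $B$
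and $K$ as above and a $G^p$-equivariant $E$-linear map
$$\Phi:M_{k,l}(E)\longrightarrow\mathcal{S}^B_K(E)$$
such that $\Phi(f)\neq0$.
\end{theorem}
\begin{proof}
Represent $f$ at some level $N$. Choose $J$ and a connected component $Y$ of
$Y_{J,N}\times_E\F$ on which $f$ is non-zero, and let $x\in Y(\F)$ be a supersingular
point (Lemma~\ref{lem:exist}). Being smooth and connected, $Y$ is integral, so the
germ of $f$ at $x$ is non-zero. By Krull's intersection theorem it lies outside
$\gm_x^q\CL_x$ for some power $q$ of $p$. Let $A$ be the restriction of the universal
abelian scheme to $R=\CO_{Y,x}/\gm_x^q$, and choose $\eta$ inducing its level $N$
structure. Then $(A,\eta)$ is a test object with $f(A,\eta)\neq0$. Choose an
$E$-linear map $\epsilon:\CL_A\to E$ which is non-zero on $f(A,\eta)$.

Let $B$, $K$ and $\Gamma$ be as in \S\ref{subsec:invariance}. Since $B$ is dense in
$B_p$ and the cosets of $K$ are open in $B_p$, we have $B_p^\times=B^\times K$. The
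inclusion of $G^p$ in $\Bf^\times$ therefore induces a bijection
$$j(\Gamma)\backslash G^p\ \stackrel{\sim}{\longrightarrow}\
B^\times\backslash\Bf^\times/K,$$
compatible with right translation by $G^p$. For $h\in M_{k,l}(E)$ and $g\in G^p$, put
$$\Phi(h)(g)=\epsilon\bigl((gh)(A,\eta)\bigr).$$
Proposition~\ref{prop:invariance}, applied to $gh$, shows that this depends only on
$j(\Gamma)g$. Thus $\Phi(h)\in\mathcal{S}^B_K(E)$. By construction
$\Phi(g'h)(g)=\Phi(h)(gg')$ for all $g'\in G^p$, and $\Phi(f)(1)\neq0$.
\end{proof}

\section{Associated Galois representations}\label{sec:galois}

It remains to deduce Theorem~\ref{ithm:galois}. After stating it in full, we list the
classical results that the deduction requires.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:galois}
Let $U^p$ be any open subgroup of $\GL_2(\widehat{O}^p)$, and put
$U=U^p\times\GL_2(O_F\otimes\Z_p)$. Let $Q$ be a finite set of primes of $F$ such
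that $v\nmid p$ and $\GL_2(O_{F,v})\subset U^p$ for every $v\notin Q$. Let
$k,l\in\Z^\Sigma$, and let $f$ be a non-zero element of $M_{k,l}(U;E)$ with
$$T_vf=a_vf,\qquad S_vf=d_vf\qquad(v\notin Q).$$
Then there is a continuous semisimple representation $\rho_f:G_F\to\GL_2(E)$,
unramified outside $Q$, such that
$$\det(X-\rho_f(\Frob_v))=X^2-a_vX+d_v\Nm(v)\qquad(v\notin Q).$$
\end{theorem}

\subsection{Quaternionic forms of weight two}
Let $B$ and $K$ be as in Theorem~\ref{thm:transfer}, and $U^p$ and $Q$ as in
Theorem~\ref{thm:galois}. Then $\mathcal{S}^B_K(D)^{U^p}$ is the module of $D$-valued
functions on $B^\times\backslash\Bf^\times/U^pK$. This set is finite, by the finiteness
of class numbers \cite[Thm.~5.1]{Bo}.

\begin{theorem}[Jacquet--Langlands, Carayol, Taylor]\label{thm:char0}
Let $L$ be a finite extension of $\Q_p$. Suppose that a non-zero
$\varphi\in\mathcal{S}^B_K(L)^{U^p}$ satisfies $T_v\varphi=\tilde{a}_v\varphi$ and
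$S_v\varphi=\tilde{d}_v\varphi$ for $v\notin Q$. Then there are a finite extension
$L'$ of $L$ and a continuous $\tilde{\rho}:G_F\to\GL_2(L')$, unramified outside $Q$,
such that
$$\det(X-\tilde{\rho}(\Frob_v))=X^2-\tilde{a}_vX+\tilde{d}_v\Nm(v)\qquad(v\notin Q).$$
\end{theorem}

We recall how this statement is read off from the literature. After an embedding of
$L$ in $\mathbb{C}$, the eigenvalues are those of an automorphic representation of
$B^\times$ which is trivial at infinity and unramified outside $Q$. If that
representation is one-dimensional, it is the composite of the reduced norm with a
Hecke character $\chi$ of finite order. Then
$\tilde{a}_v=\chi(\varpi_v)(1+\Nm(v))$ and $\tilde{d}_v=\chi(\varpi_v)^2$, and class
field theory provides $\tilde{\rho}=\chi\oplus\chi\chi_{\mathrm{cyc}}^{-1}$, where
$\chi_{\mathrm{cyc}}$ is the $p$-adic cyclotomic character. Otherwise
\cite[Thm.~14.4]{JL} gives a cuspidal Hilbert eigenform of parallel weight two with
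the same eigenvalues, whose level is divisible only by primes in $Q$. In this case
$\tilde{\rho}$ is constructed in \cite{Ca} and \cite{T}.

We shall also use two algebraic lemmas of Deligne and Serre.

\begin{lemma}[{\cite[Lemmes~6.11 and~6.13]{DeS}}]\label{lem:DeS}\
\begin{enumerate}
\item Let $M$ be a free module of finite rank over the ring of integers $\CO$ of a
finite extension of $\Q_p$, with a family of commuting endomorphisms. The
eigenvalues of any common eigenvector in the reduction of $M$ lift to those of a
common eigenvector in $M\otimes_{\CO}\CO_L$, for some finite extension $L$ of
$\CO[1/p]$.
\item A semisimple representation of a group over a finite field can be realised
over any subfield containing the coefficients of all its characteristic polynomials.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:galois}}
Apply Theorem~\ref{thm:transfer} to $f$. Since $\Phi$ is $G^p$-equivariant, $\Phi(f)$
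is a non-zero element of $\mathcal{S}^B_K(E)^{U^p}$ on which $T_v$ and $S_v$ act by
$a_v$ and $d_v$ for all $v\notin Q$. Let $\CO$ be the ring of Witt vectors of $E$.
The module $\mathcal{S}^B_K(\CO)^{U^p}$ consists of all $\CO$-valued functions on a
finite set, so it is free of finite rank and its reduction is
$\mathcal{S}^B_K(E)^{U^p}$. By Lemma~\ref{lem:DeS}(1), the $a_v$ and $d_v$ lift to
the eigenvalues of an eigenvector in $\mathcal{S}^B_K(L)^{U^p}$ for some $L$.

Let $\tilde{\rho}$ be the representation given by Theorem~\ref{thm:char0}, and let
$\rho_f$ be the semisimplification of the reduction of a $G_F$-stable lattice in it.
Then $\rho_f$ is a continuous representation over a finite extension of $E$. It is
unramified outside $Q$, and $\rho_f(\Frob_v)$ has the required characteristic
polynomial for every $v\notin Q$. By the Chebotarev density theorem, every element of
its image has characteristic polynomial in $E[X]$. So $\rho_f$ can be realised over
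$E$, by Lemma~\ref{lem:DeS}(2).\qed

\begin{remark}
Theorem~\ref{thm:transfer} does not require $f$ to be an eigenform. As
$M_{k,l}(U;E)$ is finite-dimensional, finitely many of the maps $\Phi$ give a
Hecke-equivariant embedding of the whole space into a direct sum of spaces
$\mathcal{S}^B_K(E)^{U^p}$.
\end{remark}

\begin{remark}
The argument says nothing about Hecke operators at primes over $p$. These do not
appear in Theorem~\ref{thm:galois}, but Diamond and Sasaki return to their
construction in order to study ordinary eigenforms \cite[Thm.~10.7.1]{DS1}. Our proof
does not replace theirs for that purpose.
\end{remark}

\end{document}
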